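# Global BV solutions of the nearly isothermal Euler–Poisson system with large bounded data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghoshal, Haspot and Jana constructed large BV solutions of the one-dimensional Euler–Poisson system on $[0,T]$ for $1<\gamma\le\gamma_0$, where $\gamma_0$ depends on $T$ and on the total variation of the data. We remove the dependence on the total variation: the data need only be bounded and away from vacuum. We also remove the dependence on $T$, for damped flows and for finite-energy flows with or without damping. The solutions are locally BV for $t>0$, and their density has a time-independent positive lower bound. For the Euler equations with $\gamma$ near 1, the proof extends the Glimm–Lax estimate to data of arbitrarily large oscillation.

## 1. Introduction

We study, for $x\in\mathbb R$,
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+\rho^\gamma)_x=\rho F,\qquad F=E-\sigma(x)u,\qquad E_x=\rho-\mu(x).\tag{1}$$
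This is the system of [GHJ] with $E=-(q/m)\Psi$, after rescaling $t$ and $x$ by a common factor.

### Known results

Theorem 1.1 of [GHJ] assumes
$$\begin{gathered}\rho_0,u_0,\sigma,\mu\in BV(\mathbb R),\qquad \inf\rho_0>0,\qquad \sigma,\mu\ge0,\\ (\rho_0,u_0,\sigma,\mu)=(\mu^\pm,u^\pm,\sigma^\pm,\mu^\pm)\ \text{ for }\pm x>L,\qquad E(\cdot,-\infty)=E^-\in BV(0,\infty).\end{gathered}\tag{2}$$
It gives a BV solution on $[0,T]$ for $1<\gamma\le\gamma_0$, where $\gamma_0$ depends on $T$ and on $TV(\rho_0,u_0)$. The case $\gamma=1$, with bounds that grow in time, is due to Poupaud, Rascle and Vila [PRV].

Compensated compactness gives bounded solutions for a wider range of $\gamma$ [MN], and time-independent upper bounds for the damped problem on an interval [HLYY]. It gives neither BV regularity nor a positive lower bound on the density.

For the Euler equations ($F=0$), large BV data were treated by Nishida [N] for $\gamma=1$, and by Nishida and Smoller [NS] when $(\gamma-1)TV(\rho_0,u_0)$ is small. Frid [F] treats periodic BV data with damping. Glimm and Lax [GL] proved that data of *small* oscillation produce solutions with bounded variation on intervals of length $t$. See [BCM] for an extension and [CFK] for the current theory, which still assumes small oscillation.

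### New results

Let $Y$ be defined by $Y_x=\rho$, $Y_t=-\rho u$, $Y(0,0)=0$. Poisson's equation determines $E$ up to a function of time, which we prescribe by
$$E(t,x)=Y(t,x)-\int_0^x\mu+g(t).$$
Here $g$ is a given measurable function, and $g'=E_t+\rho u$ is the total current. Prescribing $E^-$ is a special case (Section 5).

An *entropy solution* is a pair $(\rho,u)$, continuous in $t\ge0$ with values in $L^1_{loc}$, with $\rho,1/\rho,u$ bounded on finite time intervals, such that $\eta_t+q_x\le F\,\partial_u\eta$ for every smooth entropy pair with $\eta$ convex in $(\rho,\rho u)$. The choices $\eta=\pm\rho,\pm\rho u$ give (1).

For a constant $A\ge1$ we assume, for all $x$ and all $|t-t'|\le1$,
$$\begin{gathered}A^{-1}\le\rho_0\le A,\qquad |u_0|\le A,\qquad \Big|\int_0^x(\rho_0-\mu)\Big|\le A,\qquad 0\le\mu,\sigma\le A,\\ TV(\sigma;[x,x+1])\le A,\qquad |g(0)|\le A,\qquad |g(t)-g(t')|\le A.\end{gathered}\tag{3}$$
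The functions $\rho_0,u_0,\mu$ are merely measurable. We single out two regimes.

* **(I) Damped flow:** $\int_x^{x+A}\sigma\ge1$ for all $x$.
* **(II) Finite energy:** $g$ is constant, and for some function $\rho_*$ with $A^{-1}\le\rho_*\le A$, the $L^2(\mathbb R)$ norms of $\rho_*'$, $\rho_0-\rho_*$, $u_0$ and $E(0,\cdot)$ are at most $A$. Here $\sigma\equiv0$ is allowed.

**Theorem 1.** *For every $A$ there are $\gamma_0>1$ and $C$, depending only on $A$, with the following property. Let $1\le\gamma\le\gamma_0$, and assume (3) and either (I) or (II). Then (1) has a global entropy solution such that, for all $t>0$ and all $x$,*
$$C^{-1}\le\rho\le C,\qquad |u|+|E|\le C,\qquad TV\big((\rho,u)(t);[x,x+\min(t,1)]\big)\le C.\tag{4}$$
*Under (3) alone, the same holds on $[0,T]$, with $\gamma_0$ and $C$ depending only on $A$ and $T$. In each case, if $\rho_0,u_0\in BV(\mathbb R)$, the variation on unit intervals stays bounded down to $t=0$.*

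**Theorem 2.** *For every $A$ there are $\gamma_0>1$ and $C$ with the following property. If $1\le\gamma\le\gamma_0$, $A^{-1}\le\rho_0\le A$ and $|u_0|\le A$, then the Euler equations ($F=0$) have a global entropy solution with*
$$C^{-1}\le\rho\le C,\qquad |u|\le C,\qquad TV\big((\rho,u)(t);[x,x+t]\big)\le C\qquad(t>0,\ x\in\mathbb R).$$

**Corollary 3.** *Under (2), Theorem 1.1 of [GHJ] holds with $\gamma_0$ independent of the variations of $\rho_0,u_0,\mu,E^-$. Moreover, $\gamma_0$ is independent of $T$, and the solution is global and satisfies (4), in each of these cases:*

* *$\sigma^->0$ and $\sigma^+>0$;*
* *$E^-\equiv0$, $u^\pm=0$ and $\int(\rho_0-\mu)=0$.*

To our knowledge these results are new even for $\gamma=1$. Time-independent bounds need some assumption beyond (3): for $\rho\equiv\mu\equiv1$, $\sigma\equiv0$ and $g=\cos t$, the spatially homogeneous solution is a resonantly forced oscillator. We do not prove uniqueness. We also do not address large BV bounds for $\gamma$ far from 1 (see [BCZ]).

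### Method

The core is Proposition 4, which says that a large local variation is halved in unit time. Its proof combines two devices.

1. We apply Nishida's functional to $(\rho,w)$, where $w=u-ax-by$ and $y$ is the mass coordinate. For suitable constants $a,b$, the source terms created by this change of unknown dissipate the functional at a rate proportional to $b\,TV(\rho)$.
2. This dissipation degenerates near vacuum. We compensate with a bounded weight, built from a momentum potential, that decreases as fast as we wish along waves of low density.

Iterating over dyadic scales then removes the initial variation.

Several ingredients have precedents. Shifting the velocity by a potential recalls the redistribution of damping in [DP]. The effect of friction on Nishida's functional goes back to [LT], and momentum potentials to [KS]. We use operator splitting as in [PRV, GHJ], and front tracking with an extra weight on shocks as in [AG, AC]. Section 4 adapts Tsuge's idea of adding an energy potential to the Riemann invariants (see [LST]) and Lax's exponential entropies [L].

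## 2. The halving estimate and three lemmas

Throughout, $1\le\gamma\le2$. Put $y=Y(t,x)$, let $X(t,\cdot)$ be the inverse of $Y(t,\cdot)$, and set $v=1/\rho$, $p=v^{-\gamma}$. This change of variables is bi-Lipschitz. By [W] it preserves weak solutions and convex entropy inequalities in both directions. We therefore consider
$$X_y=v,\qquad X_t=u,\qquad u_t+p_y=G(t,X,y)-\sigma(X)u.\tag{5}$$
The entropy inequalities are $\eta_t+q_y\le\eta_u(G-\sigma u)$ for smooth convex $\eta(v,u)$, where $q_u=-\eta_v$ and $q_v=p'\eta_u$.

Write $r=\log\rho$, $c=\sqrt{-p'(v)}$ and $h=\int_v^1c\,dv$. Since $h\ge\sqrt\gamma\,r$, for $Z\ge0$ we have
$$h+|u|\le Z\quad\Longrightarrow\quad \rho\le e^Z,\qquad |u|\le Z+2\log^+v\le Z+v.\tag{6}$$
On any compact range of positive densities, for $\gamma$ close enough to 1,
$$\tfrac12\le\rho^{\gamma-1}\le2.\tag{7}$$
Then $p/\rho$ and $c/\rho=dh/dr$ lie in $[\frac12,2]$. Finally, let
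$$\mathcal V_\ell(t)=\sup_y\big(|\partial_yr(t)|+|\partial_yu(t)|\big)([y,y+\ell]).$$

**Proposition 4.** *For every $B\ge1$ there is $M_*(B)$, and for every $M\ge M_*(B)$ there are $\gamma_1(B,M)>1$ and $C(B,M)$, with the following property.*

*Let $|G|\le B$, with $G$ measurable in $t$ and $B$-Lipschitz in $x$ and in $y$. Let $0\le\sigma\le B$ and $TV(\sigma;[x,x+1])\le B$ for all $x$. Suppose the initial data satisfy*
$$h+|u|\le B,\qquad \sup_y\int_y^{y+1}v\le B,\qquad \mathcal V_1(0)\le M.$$
*Then for $1\le\gamma\le\gamma_1$, system (5) has an entropy solution on $[0,1]$ such that*

1. $\sup(h+|u|)(t)\le\sup(h+|u|)(0)+t\|G\|_\infty$;
2. $|r|+|u|+\mathcal V_1(t)\le C(B,M)$, *and (7) holds;*
3. $\mathcal V_1(1)\le M/2$.

### Waves

Consider the homogeneous system $v_t=w_y$, $w_t+p_y=0$. The strength $s$ of a wave is the value of $r$ behind it minus the value ahead of it. Shocks have $s>0$ and rarefactions have $s<0$. Brackets denote the right value minus the left value.

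With $\epsilon=(\gamma-1)/2$, the strengths in a Riemann problem solve
$$s_1-s_2=r_R-r_L,\qquad e^{\epsilon r_L}f_\gamma(s_1)+e^{\epsilon r_R}f_\gamma(s_2)=w_L-w_R,\tag{8}$$
where
$$f_\gamma(s)=\sqrt\gamma\int_0^se^{\epsilon s'}ds'\quad(s\le0),\qquad f_\gamma(s)=\sqrt{(e^{\gamma s}-1)(1-e^{-s})}\quad(s\ge0).$$
Both branches are analytic in $(\gamma,s)$ and equal $\sqrt\gamma(s+\epsilon s^2/2)+O(s^3)$. So $f$ is jointly $C^2$. It is increasing in $s$, and $f_1'\ge1$. By the implicit function theorem, for Riemann data in a compact set and $\gamma$ near 1, (8) has a unique solution, which is $C^2$ in $\gamma$ and the data.

Under (7), every wave has $|[w]|\ge|[h]|\ge|s|/2$. Rarefactions have $|[w]|\le2|s|$, and shocks have $|[w]|=\sqrt{-[p][v]}\ge\sinh(s/2)$. Considering the signs of $s_1,s_2$ in (8) gives
$$|s_1|+|s_2|\le\max\big(|[r]|,\,2|[w]|\big).\tag{9}$$

Two waves *approach* if the left one is a 2-wave and the right one a 1-wave, or if they are of the same family and at least one is a shock. Suppose approaching waves of strengths $s,s'$ collide, and let $s_i^{in}$ be the sum of the incoming strengths of family $i$. By (8), the outgoing strengths are $s_1^{in}+\theta$ and $s_2^{in}+\theta$ for a single number $\theta$.

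**Lemma 5.** *Fix a compact range of incoming densities. There are $C$, $\xi_0\in(0,1]$ and $\omega=\omega(\gamma)$, with $\omega\to0$ as $\gamma\to1$, such that for $\gamma$ near 1 and $0\le\xi\le\xi_0$, every collision satisfies*
$$|\theta|\le C|ss'|,\qquad \Delta\sum(|s|+\xi s^+)\le-\xi|\theta|+\omega|ss'|.$$

*Proof.* The function $\theta=\theta_\gamma(r_L,s,s')$ is jointly $C^2$ and vanishes when $ss'=0$. Integrating $\partial_s\partial_{s'}\theta$ gives $|\theta_\gamma|\le C|ss'|$ and $|\theta_\gamma-\theta_1|\le o(1)|ss'|$. It therefore suffices to treat $\gamma=1$, with $\omega=0$.

For waves of different families, $\theta=0$. For waves of the same family, put $\varphi(s)=f_1(s)-s$. This function is convex, nondecreasing, and zero for $s\le0$. By (8),
$$2\theta+\varphi(\theta)+\varphi(s+s'+\theta)=\varphi(s)+\varphi(s').$$

If $s,s'>0$, superadditivity of $\varphi$ gives $-(s+s')<\theta\le0$. So $\sum|s|$ is unchanged and $\sum s^+$ drops by $|\theta|$.

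If $s>0>s'$, then $0\le\theta<m:=\min(s,|s'|)$. Let $L_0$ be a Lipschitz constant of $\varphi$ on the relevant range. Dropping either $\varphi$-term on the left gives $2\theta\le L_0(m-\theta)$. Hence $\Delta\sum|s|\le-2(m-\theta)\le-4\theta/L_0$, while $\Delta\sum s^+\le\theta$. Take $\xi_0=\min(1,2/L_0)$. ∎

The next lemma is the source of dissipation.

**Lemma 6.** *Let $b>0$ and $a=4b\bar\rho$. Take a single wave of strength $s$ with densities at most $\bar\rho$. On both sides replace $v$ by $v^\sharp=v+\tau(av+b)$, and multiply $[w]$ by a factor in $[0,1-a\tau]$. If $a\tau$ is small enough, the new Riemann problem has*
$$|s_1|+|s_2|\le|s|-\tfrac12b\tau|[\rho]|.$$

*Proof.* By monotonicity in (8), the middle density lies between the two outer densities exactly when
$$-|[h]|\le w_L-w_R\le\sqrt{-[p][v]}.\tag{10}$$
A single wave satisfies (10). The two bounds have moduli $\int c\,dv$ and $(\int c^2dv\int dv)^{1/2}$, with integrals taken between the two states.

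We have $dv^\sharp=(1+a\tau)dv$ and $v^\sharp\le(1+\frac54a\tau)v$. Also $c=\sqrt\gamma\,v^{-(\gamma+1)/2}$ with $\gamma\le2$. So both moduli are multiplied by at least
$$(1+a\tau)(1+\tfrac54a\tau)^{-3/2}\ge1-a\tau.$$
Thus (10) persists, and $|s_1|+|s_2|=|[\log v^\sharp]|$. The claim follows from $\log v^\sharp=\log v+\log(1+\tau a+\tau b\rho)$, since $v^\sharp$ increases with $v$ while the last term decreases. ∎

The third lemma provides the weight used near vacuum.

**Lemma 7.** *Given $Z,V,\lambda>0$, there is a bounded odd function $K$ supported in $[-1,1]$, with $K'=2K_0\delta_0-k$, $K_0>0$ and $0\le k\in L^\infty$, with the following property. If $v>0$, $\int_{-1}^1v\le2V$ and $|u|\le Z+2\log^+v$, then*
$$\int|K|(1+|u|)\le1,\qquad \int\frac kv\ge4\lambda.$$

*Proof.* Put $l(y)=1+\log(1/|y|)$. Let $k=(yl)^{-2}$ for $\delta<|y|<1$, and $k=0$ elsewhere. Let $K$ be odd, with $K(y)=\int_y^1k$ on $(0,1]$. Set $n=\log l(\delta)$. Direct integration and Fubini's theorem give
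$$\int_0^1\sqrt k=n,\qquad \int_0^1K=\int_0^1yk\le1,\qquad \int_0^1K\log\frac1y=\int_0^1ylk=n.$$
Since $|K|\le1/|y|$ and $\log^+v\le\log(1/|y|)+|y|v$, for large $n$ we get
$$\int|K|(1+|u|)\le2(1+Z)+4n+4V\le8n.$$
By Cauchy–Schwarz, $\int k/v\ge(2n)^2/(2V)$. Divide $K$ and $k$ by $8n$, and take $\delta$ so small that also $n\ge16V\lambda$. ∎

## 3. Proof of Proposition 4

### 3.1 The scheme

Set
$$Z=2B+1,\qquad \bar\rho=e^Z,\qquad \Lambda=3\bar\rho,\qquad V=3B+2Z+1.$$
The remaining parameters are chosen in this order:

* a rate $\lambda=\lambda(B)$, and the kernel $K$ of Lemma 7;
* $b=b(B,\lambda)$, and $a=4b\bar\rho$;
* $M$, then a bound $M_1$, then $\gamma_1$;
* a radius $R>\Lambda+3$, and finally a small step $\tau$ with $1/\tau\in\mathbb N$.

Constants $C_B$ depend only on $B$. Constants $C_*$ depend only on $B,\lambda,b$. **Neither depends on $M$.** Constants in $O(\cdot)$ may depend on everything except $\tau$.

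For $w=u-aX-by$, system (5) becomes
$$v_t-w_y=av+b,\qquad w_t+p_y=G-(a+\sigma)u.$$
We approximate it on $\Omega=\{0\le t\le1,\ |y|\le R-\Lambda t\}$. Let $t_n=n\tau$. At each $t_n$, divide the section of $\Omega$ into cells of length at most $\tau$, with no division point on a front, and choose a point $y_j$ in each cell.

Initially, $(v,w)$ equals $(v_0,\,u_0-aX_0-by)(y_j)$ on cell $j$, using right-continuous representatives. Put $X^0(y)=X_0(0)+\int_0^yv$. For $t_n<t<t_{n+1}$ define
$$P^n=aX^n+by,\qquad u=w+P^n.$$

*Front tracking.* In this time strip, $(v,w)$ evolves by front tracking for the homogeneous system. Every Riemann problem is solved exactly by (8). A rarefaction of size greater than $2\tau$ is split into fronts of size at most $\tau$. Every other nonzero wave is a single front.

A shock moves within $\tau$ of its exact speed, and strictly between its two characteristic speeds. A rarefaction front has absolute speed in $(c_0,c_0+\tau)$, where $c_0$ is the value of $c$ ahead of it. Fronts that leave $\Omega$ are discarded.

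After each event we choose all speeds afresh within these ranges. We choose them so that fronts issuing from one point diverge, as do adjacent rarefactions of one family. A generic such choice makes the next event a single exit, a single binary collision, or the next source step.

*Source step.* At $t_{n+1}$ set
$$v^+=v^-+\tau(av^-+b),\qquad X^{n+1}(y)=X^n(0)+\int_{t_n}^{t_{n+1}}u(t,0)\,dt+\int_0^yv^+,$$
and, on cell $j$,
$$w^+=w^--\tau(a+\sigma_j)\big(w^-+P^{n+1}(y_j)\big)+\tau G_j.$$
Here $\sigma_j=\sigma(X^{n+1}(y_j))$, and $G_j$ is the mean of $G(t,X^{n+1}(y_j),y_j)$ over $[t_n,t_{n+1}]$. Then solve all the resulting Riemann problems.

*Bootstrap assumptions.* Let the fronts have positions $y_\alpha$ and strengths $s_\alpha$. For $y_0\in\mathbb R$ put $\psi(y)=e^{-|y-y_0|}$ and $N=\sum\psi(y_\alpha)|s_\alpha|$. Assume that, up to some time,
$$h+|u|\le Z,\qquad \int_Iv\le V,\qquad N\le M_1,\tag{11}$$
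for all $y_0$ and all unit intervals $I$ in the section of $\Omega$. We will show that only finitely many events occur and that (11) holds with a margin. This continues the scheme to $t=1$.

Each $I$ contains a point where $v\le V$. With (6), this gives
$$|r|+|u|\le C_B\Big(1+\sum_{y_\alpha\in I}|s_\alpha|\Big)\quad\text{on }I.\tag{12}$$
Hence all densities, including those produced by the initial Riemann problems or by the next event, lie in a compact range determined by $B,M,M_1$. We take $\gamma_1$ so that (7) and Lemma 5 hold on this range. Under (11), all fronts are slower than $\Lambda$.

### 3.2 Consistency

Each front satisfies the Rankine–Hugoniot conditions up to $O(\tau|s|)$, and $\sum|s_\alpha|=O(1)$. So within a strip, at each time, $v_t-w_y$ and $w_t+p_y$ are measures of mass $O(\tau)$. Also, $(v,w)$ changes by $O(\tau)$ in $L^1$ during one step.

Let $\zeta$ be a polygonal path in $\Omega$, with $|\dot\zeta|\le\Lambda$, that meets fronts at finitely many times. Within a strip,
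$$\frac d{dt}\int_0^\zeta v=w(t,\zeta)-w(t,0)+v\dot\zeta+O(\tau).$$
The source step adds $\tau(P^n(\zeta)-P^n(0))+O(\tau^2)$ to this integral. Therefore
$$X^{n+1}(\zeta(t_{n+1}))-X^n(\zeta(t_n))=\int_{t_n}^{t_{n+1}}(u+v\dot\zeta)(t,\zeta(t))\,dt+O(\tau^2).\tag{13}$$
Constant paths give $P^{n+1}-P^n=a\tau u^-+O(\tau^2)$ in $L^1$. So at a source step
$$u^+-u^-=\tau(G_j-\sigma_ju^-)+O(\tau^2)\quad\text{in }L^1.\tag{14}$$

### 3.3 A rough variation bound

By (9), $N(0)\le C_BM+C_*$. Define
$$Q=\sum\psi(y_\alpha)e^{-2(y_\beta-y_\alpha)}|s_\alpha s_\beta|,\qquad \mathcal F=N+\xi\sum\psi(y_\alpha)s_\alpha^++\kappa Q,\qquad \kappa=\frac{\xi}{2M_1}.$$
The sum in $Q$ runs over approaching pairs with $\alpha$ to the left of $\beta$. The constant $\xi\in(0,\xi_0]$ is fixed below.

By (11), the coefficient of any $|s_\alpha|$ in $Q$ is at most $M_1\psi(y_\alpha)$. Thus $N\le\mathcal F\le3N$. Between events $\dot{\mathcal F}\le5\Lambda\mathcal F$, and exits decrease $\mathcal F$.

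*Collisions.* Sort the waves at the collision point by family and by type (shock or rarefaction). The increases in size of these four classes sum to at most $2|\theta|$. Hence $\Delta Q\le\psi\,(2M_1|\theta|-|ss'|)$. If $\omega\le\kappa/2$, Lemma 5 gives
$$\Delta\mathcal F\le-\tfrac\kappa2\psi|ss'|.$$

*Source steps.* At a division point $[v^+]=0$, and
$$|[w^+]|\le\tau\Big(|[\sigma_j]|\,(|u|+O(\tau))+(a+B)\,|[P^{n+1}(y_j)]|+|[G_j]|\Big).$$
Sum over unit intervals, using (9), (11) and (12). The waves created at division points then have weighted size
$$\mathcal C\le\tau(C_BN+C_*).\tag{15}$$

At an old front Lemma 6 applies, so its contribution to $N$ does not increase. Moreover, its pair of strengths $(s_1,s_2)$ changes by at most $C_1\tau|s|$ in total, with $C_1=C_1(B,b,M,M_1)$. Indeed, the strengths are $C^2$ functions of $(r_L,[r],[w])$ that vanish when $[r]=[w]=0$, and these three arguments change by at most constant multiples of $\tau$, $\tau|s|$ and $\tau|s|$.

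It follows that $\Delta Q\le2M_1(\mathcal C+C_1\tau N)$ for small $\tau$. Fix $\xi$ with $2\xi C_1\le1$. Then
$$\Delta\mathcal F\le\mathcal C+2\xi(\mathcal C+C_1\tau N)\le\tau(C_B\mathcal F+C_*).$$

Gronwall's inequality now gives
$$\mathcal F(t)+\frac\kappa2\sum_{\text{collisions}}\psi|ss'|\le C_BM+C_*=:\frac{M_1}2.\tag{16}$$
This defines $M_1$, which we may take to be at least 2. The definition is not circular, because $C_B$ and $C_*$ do not depend on $M_1$ or $\xi$. We take $\gamma_1$ so that $\omega\le\kappa/M_1$. Then
$$\omega\sum_{\text{collisions}}\psi|ss'|\le1,\qquad \sum_{\text{collisions}}|ss'|=O(1).\tag{17}$$

### 3.4 There are finitely many events

Within a strip, consider the sum of $(|s|-\tau)^+$ over rarefaction fronts. A collision raises it by at most $O(|ss'|)$ before any splitting, and each splitting lowers it by at least $\tau$. By (17), there are finitely many splittings.

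Suppose events accumulate at a time $t^*$. Then the number of fronts is eventually constant, and every later collision emits exactly one 1-front and one 2-front. Label the fronts from left to right. Take a maximal block $i,\dots,j$, with $i<j$, in which each adjacent pair collides infinitely often. Then $y_j-y_i\to0$ as $t\to t^*$.

On the other hand, front $i$ is eventually always a 1-front, and front $j$ is eventually always a 2-front. So $y_j-y_i\ge0$ is eventually strictly increasing. This is a contradiction.

### 3.5 Closing the bootstrap

**The bound on $h+|u|$.** Trace a path $\dot\zeta=c$ backward from a generic point, so that it avoids the finitely many vertices of the construction. It never meets a 2-shock. Read forward in time, it can cross two kinds of fronts.

* It crosses 1-fronts from left to right, and there $h+w$ does not increase.
* It is overtaken by 2-rarefaction fronts, and there $h+w$ drops by $2|[h]|\ge|s|$.

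The 1-fronts it crosses have total size $O(1)$. To see this, consider the total size of the 1-fronts to the right of $\zeta$. It starts at $O(1)$, gains at most $O(|ss'|)$ per collision and $O(\tau)$ per source step, and loses $|s|$ at each crossing.

Let $z_n$ and $u_n$ be the values of $h+u$ and $u$ on the path at $t_n+$, and put $S=au+(av+b)c$. By (13), over one step $P$ increases along the path by $\int S\,dt+O(\tau^2)$. The source step changes $h+w$ by
$$-\tau S+\tau(G_j-\sigma_ju)+O(\tau^2),$$
evaluated at $t_{n+1}-$.

Within the strip, $S$ and $u$ vary along the path by $O(\tau+\sum_{\rm crossed}|s|)$. So the two $S$-terms cancel up to $O(\tau^2+\tau\sum_{\rm crossed}|s|)$. The part of this error due to 2-rarefactions is absorbed by the drops in $h+w$. Thus
$$z_{n+1}\le z_n+\tau\|G\|_\infty-\tau\sigma_ju_n+e_n,\qquad \sum|e_n|=O(\tau).$$

Put $m_n=\sup(h+|u|)(t_n+)-t_n\|G\|_\infty$, and let $m$ be the maximum of $m_n$ over the steps performed. Then $d_n=m+t_n\|G\|_\infty-z_n$ satisfies $d_n\ge0$ and $-2u_n\le d_n$. Hence $d_{n+1}\ge(1-B\tau)d_n-e_n$, and so
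$$d_n\ge e^{-2B}(m-m_0)-O(\tau).$$
The same argument applies to $h-u$. Choose the sign and the endpoint so that $d_n$ is arbitrarily small. This gives $m\le m_0+O(\tau)$. Within a strip, $h\pm u$ increases by at most $O(\tau)$ along the corresponding paths. Therefore
$$\sup(h+|u|)(t)\le\sup(h+|u|)(0)+t\|G\|_\infty+O(\tau)\le Z-1+O(\tau).\tag{18}$$

**The bound on $\int_Iv$.** Apply (13) along lines of slopes $1$ and $-1$ ending at $(t_n,y)$ and $(t_n,y+1)$ respectively, for generic $y$. Since $|u|\le Z+v$,
$$X^n(y+1)-X^n(y)\le X^0(y+1+t_n)-X^0(y-t_n)+2Z+O(\tau)\le V-1+O(\tau).$$

During one step $\int_Iv$ changes by $O(\tau)$. A single event raises $\sup(h+|u|)$ by at most $O(\tau)$, because Riemann solutions preserve upper bounds on $h\pm w$. Together with (16) and (18), this shows that (11) holds with a margin. So the scheme is defined on all of $\Omega$.

### 3.6 Decay

On $\Omega'=\{0\le t\le1,\ |y|\le R-1-\Lambda t\}$ define $\Theta=K*u$, with convolution in $y$. By Lemma 7, (6), (7) and (11),
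$$|\Theta|\le1,\qquad k*p\ge2\lambda.$$
By (14) and Lemma 7, $\Theta$ jumps by at most $B\tau+O(\tau^2)$ at a source step. Within a strip it is Lipschitz, and away from fronts
$$\Theta_t=k*p-2K_0p+O(\tau),\qquad \Theta_y=2K_0u-k*u.$$

Since $\Theta$ is continuous, its derivative $\dot\Theta$ along a front can be computed from either side. We use the side with the larger density, $\rho_+$. The absolute speed of the front is at most $3\rho_+$, and on that side $|u|\le Z+2\log^+(1/\rho_+)$. Also $k*|u|\le2(Z+V)\|k\|_\infty$. Hence
$$\dot\Theta\ge2\lambda-C_K\sqrt{\rho_+}-O(\tau),$$
where $C_K$ depends only on $B$ and $K$, and **not on $a$ or $b$**.

Put $\rho_1=(\lambda/2C_K)^2$. If $\rho_+\le\rho_1$, then $\dot\Theta\ge\lambda$.

If $\rho_+>\rho_1$, then $|s|$ is bounded in terms of $B$ and $\lambda$. This is clear for rarefaction fronts. For shocks it follows from
$$\sinh(s/2)\le|[u]|\le2Z+4\log^+(1/\rho_1)+2s.$$
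So in this case $|[\rho]|=\rho_+(1-e^{-|s|})\ge|s|/C(B,\lambda)$, while $\dot\Theta\ge-C(B,\lambda)$.

We can therefore fix $b=b(B,\lambda)$ so that every front satisfies
$$-\dot\Theta\,|s|\le-\lambda|s|+\tfrac b2|[\rho]|.\tag{19}$$

Summing over the fronts in $\Omega'$, define
$$\mathcal N=\sum\psi e^{-\Theta}|s_\alpha|,\qquad \mathcal D=\sum\psi e^{-\Theta}|[\rho]_\alpha|.$$
Fronts can leave $\Omega'$ but cannot enter it. The functional $\mathcal N$ changes as follows.

* Between events, $\dot{\mathcal N}\le-(\lambda-\Lambda)\mathcal N+\frac b2\mathcal D$, by (19).
* At a collision, $\Delta\mathcal N\le e\,\omega\psi|ss'|$, by Lemma 5 with $\xi=0$.
* At a source step, $\Delta\mathcal N\le\tau(C_B\mathcal N+C_*)-\frac b2\tau\mathcal D(t_n-)+O(\tau^2)$. This follows from Lemma 6, the bound on the jump of $\Theta$, and the proof of (15) with unit intervals inside $\Omega'$.

The nonnegative function $\mathcal D(t)$ has total variation $O(1)$ on $[0,1]$. Indeed, it starts at $O(1)$ and grows at rate $O(1)$ between events. It gains at most $O(\tau)$ per source step, and at most $O(|ss'|)$ per collision because $|\theta|\le C|ss'|$.

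Consequently, after multiplication by the Gronwall factor, the integral of $\frac b2\mathcal D$ and its Riemann sum cancel up to $O(\tau)$. Using (17), we obtain
$$\mathcal N(1)\le C_Be^{-\lambda}M+C_*+O(\tau).\tag{20}$$

On an interval $J$ of length 3, the positive variation of $u=w+P^n$ is at most $2\sum_J|s_\alpha|+C_*$, because shocks decrease $u$. The total variation is at most twice the positive variation plus $2\sup_J|u|$. With (12), this gives
$$TV((r,u);J)\le C_B\sum_{y_\alpha\in J}|s_\alpha|+C_*.\tag{21}$$
Take $y_0\in J$ and use $|\Theta|\le1$. At $t=1$, for $J$ inside $\Omega'$, the right side is then at most $C_Be^{-\lambda}M+C_*+O(\tau)$. With these final constants, fix $\lambda$ so that $C_Be^{-\lambda}\le1/4$, and put $M_*=4C_*$.

### 3.7 Passage to the limit

Let $\tau\to0$. By Helly's theorem, a subsequence of $(v,u)$ converges in $L^1$ at every time. By (13), the functions $X^n$ converge uniformly to some $X$ with $X_y=v$ and $X_t=u$. The sampled coefficients $\sigma_j$ and $G_j$ converge in $L^1$ to $\sigma(X)$ and $G(t,X,y)$. For $\sigma$, this uses that $X(t,\cdot)$ is strictly increasing and that $\sigma$ has countably many jumps.

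Let $(\eta,q)$ be a convex entropy pair. Along a shock curve $U$ issuing from a left state $U_L$, with speed $\varsigma$, Lax's identity reads
$$([q]-\varsigma[\eta])'=\varsigma'\,\big(\eta(U_L)-\eta(U)-\nabla\eta(U)\cdot(U_L-U)\big).$$
On the admissible branches $\varsigma'<0$, since $p''>0$. So exact shocks dissipate $\eta$. For the approximate solution, $\eta_t+q_y$ therefore has three parts:

* front terms, each at most $O(\tau|s|)$;
* the term $q_uP^n_y=-\eta_v\,(av(t_n+)+b)$ between fronts;
* jumps at the times $t_n$, equal by (14) to $\tau\eta_v(av+b)+\tau\eta_u(G_j-\sigma_ju)+O(\tau^2)$ in $L^1$.

The terms containing $\eta_v$ cancel in the limit, which gives the entropy inequality.

The bounds from (12), (16), (18), (20) and (21) pass to the limit and are then independent of $R$. The equations give Lipschitz continuity in time in $L^1_{loc}$, also uniformly in $R$. Letting $R\to\infty$ along a subsequence proves Proposition 4. ∎

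## 4. Upper bounds independent of time

We return to Eulerian coordinates. Let $g_1$ be the piecewise linear interpolant of $g$ at the integers, and put
$$D=Y(t,x)-Y(0,x)+g_1(t),\qquad J=g_1'.$$
Then
$$D_x=\rho-\rho_0,\qquad D_t=J-\rho u,\qquad |J|\le A,\qquad |D(0,\cdot)|\le A,\qquad |E-D|\le2A.$$

**Proposition 8.** *Assume (3) and either (I) or (II). For every sufficiently large $H$, depending only on $A$, the following holds. Suppose an entropy solution on $[0,T]$ satisfies (7), has uniformly bounded variation on unit intervals, and obeys*
$$h+|u|\le2H,\qquad |D|\le H/2.$$
*Then $h+|u|\le H$ and $|D|\le H/4$. Under (3) alone, the same holds for $T\le T_0$, with $H$ depending on $A$ and $T_0$.*

*Proof.* In this proof, constants $C,C_2,c_1,c_2>0$ depend only on $A$, and on $T_0$ in the last case. They do not depend on $H$.

Define $\Pi$ by $\Pi''=\gamma\rho^{\gamma-2}$ and $\Pi(1)=\Pi'(1)=0$. Put
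$$\mathcal E=\tfrac12\rho u^2+\Pi(\rho),\qquad \mathcal Q=u(\mathcal E+p-1),\qquad \Sigma=\rho u^2+p.$$
The energy inequality is $\mathcal E_t+\mathcal Q_x\le\rho uF$. By (7), $\Pi$ is comparable to $\rho\log\rho-\rho+1$. Since $\mathcal Q=\frac12\rho u^3+\rho u\Pi'$, (6) gives
$$\rho+\Sigma\le C(1+\mathcal E),\qquad |\mathcal Q|+|D\Sigma|\le CH(1+\mathcal E).\tag{22}$$

**Step 1: local energy.** Let $\chi=e^{-\delta|x-x_0|}$ with $\delta=c_1/H$, where $c_1\le1/A$ is small. We claim that for all $t$ and $x_0$,
$$\int\chi\,(\mathcal E+D^2+\rho D^2)\,dx\le CH.\tag{23}$$
Since $\rho D^2=\rho_0D^2+(D^3/3)_x$ and $\delta|D|\le c_1$, the integrals $\int\chi\rho D^2$ and $\int\chi D^2$ are comparable. Also,
$$(\mathcal E+\tfrac12D^2)_t+\mathcal Q_x\le-\sigma\rho u^2+2A\rho|u|+A|D|.\tag{24}$$

*Finite time.* Multiply (24) by $\chi$ and integrate. Then (22) and Gronwall's inequality give (23).

*Case (I).* Put $\tilde\sigma(x)=A^{-1}\int_x^{x+A}\sigma\ge1/A$ and $m(x)=\int_0^x(\sigma-\tilde\sigma)$, so that $|m|\le A^2$. We have
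$$(m\rho u)_t+(m\Sigma)_x=(\sigma-\tilde\sigma)\Sigma+m\rho F,$$
$$(\rho uD)_t+(\Sigma D)_x=\rho FD+J\rho u+p\rho-\rho_0\Sigma.$$
Let $\mathcal H=\mathcal E+\frac12D^2+m\rho u-\beta\rho uD$ with $\beta=1/(4A^3)$. Combining these identities with (24) and Young's inequality,
$$\begin{aligned}\mathcal H_t+(\mathcal Q+m\Sigma-\beta\Sigma D)_x&\le-\tilde\sigma\rho u^2-\beta\rho D^2-\beta p\rho+\beta A\rho(|uD|+u^2)+C(\rho|u|+\rho|D|+\rho+|D|)\\&\le-c_2(\mathcal E+\rho D^2)+C(1+|D|).\end{aligned}$$
The integral $\int\chi\mathcal H$ is comparable to $\int\chi(\mathcal E+D^2)$, up to an additive term $C\int\chi$. By (22), the flux contributes at most $Cc_1\int\chi(1+\mathcal E)$, with $C$ independent of $c_1$. For small $c_1$ we get
$$\frac d{dt}\int\chi\mathcal H\le-C^{-1}\int\chi\mathcal H+C\int\chi,$$
which gives (23).

*Case (II).* Now $E_t=-\rho u$. Put $E_*=(\Pi'(\rho_*))_x\in L^2$ and $\Pi(\rho|\rho_*)=\Pi(\rho)-\Pi(\rho_*)-\Pi'(\rho_*)(\rho-\rho_*)$. Then
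$$\mathcal H=\tfrac12\rho u^2+\Pi(\rho|\rho_*)+\tfrac12(E-E_*)^2$$
satisfies
$$\mathcal H_t+\big(\tfrac12\rho u^3+\rho u(\Pi'(\rho)-\Pi'(\rho_*))\big)_x\le0.$$
On the range of the solution, the flux is bounded by a multiple of $\mathcal H$. Integrating over cones gives $\int\mathcal H(t)\le\int\mathcal H(0)\le C$. Since $\mathcal E+D^2\le C(1+\mathcal H+E_*^2)$, (23) follows.

**Step 2: the field.** Let $d=|D(t,x_0)|$. Since $D_x\ge-A$, we have $|D|\ge d/2$ on an interval of length $d/(2A)$ with endpoint $x_0$. On this interval $\chi\ge1/e$. So (23) gives $d^3\le CH$. For large $H$,
$$|D|+|E|\le CH^{1/3}\le H/4.\tag{25}$$

**Step 3: a potential.** Let $\tilde c=c/\rho\in[\frac12,2]$ be the sound speed, and let $\partial_+=\partial_t+(u+\tilde c)\partial_x$. Define
$$W(t,x)=\int_x^\infty e^{-\delta(x'-x)}\mathcal E(t,x')\,dx'.$$
By (23), $0\le W\le CH$. The BV assumption and the equations make $W$ Lipschitz. We have $W_x=\delta W-\mathcal E$. The energy inequality, (22) and (23) give $W_t\le\mathcal Q+CH$. Therefore, almost everywhere,
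$$\partial_+W\le-\tfrac12\mathcal E+2\rho|u|+C_2(H+|u|),\qquad \partial_+D\le2\rho-\rho_0u+A.$$
Set $\Gamma=A(5C_2+8)$. Since $\Pi$ is superlinear,
$$\partial_+(W+\Gamma D)\le-\tfrac14\mathcal E+C+C_2(H+|u|)-\Gamma\rho_0u.\tag{26}$$

Let $\Phi=\vartheta(W+\Gamma D)$, where $\vartheta>0$ is independent of $H$ and so small that $\vartheta W\le H/8$. By (25), $|\Phi|\le H/6$ for large $H$. We claim that, for large $H$,
$$\partial_+\Phi+F\le-1\quad\text{wherever }h+u\ge H/2.\tag{27}$$
At such a point, one of two cases occurs.

* If $u\ge H/4$, the right side of (26) is at most $C-2H$, while $F\le CH^{1/3}$.
* If $h\ge H/4$, then $\rho\ge e^{H/8}$, so $\mathcal E\ge u^2+H^2$. All other terms, including $F$, are at most $C(H+|u|)$.

In both cases (27) follows.

**Step 4: a maximum principle.** We use convex entropy pairs $(\eta_n,q_n)$ with $\eta_n>0$ such that, as $n\to\infty$,
$$\partial_u\eta_n=n\eta_n,\qquad \tfrac1n\log\eta_n\to h+u,\qquad q_n/\eta_n\to u+\tilde c,$$
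uniformly on compact subsets of $\{\rho>0\}$.

For $\gamma=1$, take $\eta_n=\rho^\alpha e^{nu}$ and $q_n=(u+n/\alpha)\eta_n$, where $\alpha>1$ solves $\alpha(\alpha-1)=n^2$. For $\gamma>1$, take
$$(\eta_n,q_n)=\rho\int_{-1}^1(1,\ u+\tilde cs)\,e^{n(u+(\tilde cs-\sqrt\gamma)/\epsilon)}(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds.$$
These are the weak entropy pairs of [LPT] generated by an exponential, and they are convex because the generator is convex. The limits follow from concentration at $s=1$.

Let $I_n(t)=\int e^{-|x|+n\Phi}\eta_n\,dx$. The entropy inequality gives
$$I_n'\le n\int e^{-|x|+n\Phi}\eta_n\,\big(\partial_+\Phi+F+o(1)\big)\,dx.$$
By (27), for large $n$ the integrand is negative where $h+u+\Phi\ge2H/3$. Elsewhere it is at most $e^{-|x|}e^{n(2H/3+o(1))}$. Initially, $h+u+\Phi\le C+H/6\le2H/3$. Hence $I_n(t)\le e^{n(2H/3+o(1))}$.

Taking $n$-th roots gives $h+u+\Phi\le2H/3$, so $h+u\le H$. The reflection $(x,u,E,D)\mapsto(-x,-u,-E,-D)$ gives $h-u\le H$. ∎

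## 5. Proofs of the main results

### Proof of Theorem 1

**Approximate data.** Replace $\rho_0,u_0$ by their averages on the cells of $2^{-n}\mathbb Z$. The change in $\int_0^x\rho_0$ vanishes at the grid points. By this fact and Poincaré's inequality on each cell, the hypotheses still hold with $4A$ in place of $A$. We rename this constant $A$.

An interval of mass $2^{-n}$ contains at most $A+1$ grid points. Hence $\mathcal V_{2^{-n}}(0)\le M_0$ for a constant $M_0=M_0(A)$.

If $\rho_0,u_0\in BV(\mathbb R)$, we do not average. Their jumps are bounded in terms of $A$, so, with $M_0(A)$ large enough, the same bound holds for some fixed large $n$.

**Constants.** Take $H\ge4A$ from Proposition 8, large enough that $h+|u|\le H$ initially. In the finite-time case use $T_0=T+1$. Let $\pi$ be the projection onto $[-H/2,H/2]$, and put
$$G(t,x,y)=\pi\Big(y-\int_0^x\rho_0+g_1(t)\Big)+\int_0^x(\rho_0-\mu)+g(t)-g_1(t).$$
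Then $|G|\le H$, and $G$ is $2A$-Lipschitz in $x$ and in $y$. Along a solution, $G=E$ wherever $|D|\le H/2$. Set
$$B=A(3+2H),\qquad M=\max(M_0,M_*(B)),\qquad \gamma_0=\gamma_1(B,M).$$

**Induction over scales.** Put $\ell_j=\min(2^{j-n},1)$, $t_0=0$ and $t_{j+1}=t_j+\ell_j$. Suppose that a solution has been constructed on $[0,t_j]$, with
$$h+|u|\le H,\qquad |D|\le H/4,\qquad \mathcal V_{\ell_j}(t_j)\le M.\tag{28}$$
This holds for $j=0$. We first check that
$$\int_y^{y+\ell_j}v(t_j,\cdot)\le B\ell_j.\tag{29}$$

If $j\le n$, then $t_j\le\ell_j$. By (6), $|X_t|\le H+X_y$. Integrating along lines of slopes $\pm1$ bounds the left side of (29) by $A(\ell_j+2t_j)+2Ht_j\le B\ell_j$.

If $j>n$, an interval $[x,x']$ of unit mass satisfies $\int_x^{x'}\rho_0=1-D(x')+D(x)\le1+H/2$. So its length is at most $B$. This proves (29).

Now rescale $t-t_j$, $x$ and $y$ by $\ell_j$. This multiplies $G$ and $\sigma$ by $\ell_j\le1$, so the hypotheses of Proposition 4 hold. We obtain an extension of the solution of (5) to $[t_j,t_{j+1}]$, with $h+|u|\le2H$ and
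$$\mathcal V_{\ell_{j+1}}(t_{j+1})\le2\,\mathcal V_{\ell_j}(t_{j+1})\le M.$$

The function $\sup_x|D|$ is continuous in time. Until it reaches $H/2$, the extension solves (1), and Proposition 8 keeps it at most $H/4$. Hence it never reaches $H/2$, and Proposition 8 gives (28) on $[0,t_{j+1}]$. The induction continues indefinitely, or until $t_j\ge T$ in the finite-time case.

**Conclusion.** On $[t_j,t_{j+1}]$ we have $\min(t,1)\le2\ell_j$. So part 2 of Proposition 4 gives (4), with $C$ independent of $n$. For BV data we are done, since $\ell_j\ge2^{-n}$ with $n$ fixed.

For general data let $n\to\infty$. By (4), the equations and Helly's theorem, a subsequence converges in $L^1_{loc}$, locally uniformly in $t>0$. The limit satisfies (4) and the entropy inequalities, including their initial terms. The conservation laws give weak convergence to the data as $t\downarrow0$. The energy inequality and the strict convexity of $\mathcal E$ make this convergence strong. ∎

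### Proof of Theorem 2

Use the same induction with $G=\sigma=0$ and $\ell_j=2^{j-n}$ for all $j\ge0$. The equations are now invariant under every rescaling. Part 1 of Proposition 4 preserves the bound $h+|u|\le H(A)$, so Proposition 8 is not needed. Since $t_j\le\ell_j$ for all $j$, the first proof of (29) always applies. Finally, $t\le2\ell_j$ on $[t_j,t_{j+1}]$, which gives the variation bound on intervals of length $t$. Pass to the limit as before. ∎

### Proof of Corollary 3

Let $u^-(t)$ solve $\dot u^-=E^--\sigma^-u^-$ with the given initial value, and put
$$g(t)=E^-(t)+\mu^-\int_0^tu^-\,dt'-\int_0^{-L}(\rho_0-\mu).$$
On $[0,T]$, (3) holds with $A$ depending only on $T$, $L$, $TV(\sigma)$ and the sup norms of $\rho_0,1/\rho_0,u_0,\sigma,\mu,E^-$. For the finite-time statement, extend $g$ as a constant after $T$.

If $\sigma^\pm>0$, then $u^-(t)$ is bounded, so (3) and (I) hold for all time, with $A$ depending on $\sigma^\pm$ instead of $T$. In the second case of the corollary, $g$ is constant and $u_0$ and $E(0,\cdot)$ have compact support. Then (II) holds with $\rho_*$ a piecewise linear interpolation between $\mu^-$ and $\mu^+$. So Theorem 1 applies in every case.

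It remains to check the far-field conditions. On $\pm x>L$ there is an $x$-independent solution $(\mu^\pm,u^\pm(t),E^\pm(t))$ with the same data, given by the linear equations
$$\dot u^\pm=E^\pm-\sigma^\pm u^\pm,\qquad E^\pm=g+\int_0^{\pm L}(\rho_0-\mu)-\mu^\pm\int_0^tu^\pm\,dt'.$$
By the choice of $g$, its field on the left is the prescribed $E^-$. On $\pm x>L$ put
$$\mathcal H=\tfrac12\rho(u-u^\pm)^2+\Pi(\rho|\mu^\pm)+\tfrac12(E-E^\pm)^2.$$
The energy inequality gives, on bounded time intervals,
$$\mathcal H_t+\tilde{\mathcal Q}_x\le-u^\pm(\rho-\mu^\pm)(E-E^\pm)\le C\mathcal H,$$
where the relative energy flux satisfies $|\tilde{\mathcal Q}|\le C\mathcal H$. Since $\mathcal H$ vanishes initially, integration over backward cones shows that $\mathcal H=0$ for $\pm x>L+Ct$.

Thus the solution has the prescribed far fields. Combined with the last assertion of Theorem 1, this shows that it belongs to $BV(\mathbb R)$, uniformly on bounded time intervals. ∎

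## References

[AC] D. Amadori, A. Corli, On a model of multiphase flow, *SIAM J. Math. Anal.* 40 (2008).

[AG] D. Amadori, G. Guerra, Global BV solutions and relaxation limit for a system of conservation laws, *Proc. Roy. Soc. Edinburgh A* 131 (2001).

[BCM] S. Bianchini, R. M. Colombo, F. Monti, $2\times2$ systems of conservation laws with $L^\infty$ data, *J. Differential Equations* 249 (2010).

[BCZ] A. Bressan, G. Chen, Q. Zhang, On finite time BV blow-up for the p-system, arXiv:1710.03382.

[CFK] J. Cheng, C. Faile, S. G. Krupa, The unique limit of the Glimm–Lax construction for Sobolev data and obstructions to 1-d convex integration, arXiv:2601.01349.

[DP] C. M. Dafermos, R. Pan, Global BV solutions for the p-system with frictional damping, *SIAM J. Math. Anal.* 41 (2009).

[F] H. Frid, An extension of Bakhvalov's theorem for systems of conservation laws with damping, arXiv:1611.00698.

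[GHJ] S. S. Ghoshal, B. Haspot, A. Jana, Existence of BV solution for the Euler–Poisson system in one dimension with large initial data, arXiv:2109.13182.

[GL] J. Glimm, P. D. Lax, Decay of solutions of systems of nonlinear hyperbolic conservation laws, *Mem. Amer. Math. Soc.* 101 (1970).

[HLYY] F. Huang, T. Li, H. Yu, D. Yuan, Large time behavior of entropy solutions to one-dimensional unipolar hydrodynamic model for semiconductor devices, arXiv:1711.05870.

[KS] A. V. Kazhikhov, V. V. Shelukhin, Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas, *J. Appl. Math. Mech.* 41 (1977).

[L] P. D. Lax, Shock waves and entropy, in *Contributions to Nonlinear Functional Analysis*, Academic Press, 1971.

[LPT] P.-L. Lions, B. Perthame, E. Tadmor, Kinetic formulation of the isentropic gas dynamics and p-systems, *Comm. Math. Phys.* 163 (1994).

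[LST] Y.-G. Lu, O. Sawada, N. Tsuge, Existence of a global attractor for the compressible Euler equation in a bounded interval, arXiv:2306.01659.

[LT] M. Luskin, B. Temple, The existence of a global weak solution to the nonlinear waterhammer problem, *Comm. Pure Appl. Math.* 35 (1982).

[MN] P. Marcati, R. Natalini, Weak solutions to a hydrodynamic model for semiconductors: the Cauchy problem, *Proc. Roy. Soc. Edinburgh A* 125 (1995).

[N] T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, *Proc. Japan Acad.* 44 (1968).

[NS] T. Nishida, J. Smoller, Solutions in the large for some nonlinear hyperbolic conservation laws, *Comm. Pure Appl. Math.* 26 (1973).

[PRV] F. Poupaud, M. Rascle, J.-P. Vila, Global solutions to the isothermal Euler–Poisson system with arbitrarily large data, *J. Differential Equations* 123 (1995).

[W] D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, *J. Differential Equations* 68 (1987).
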